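\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}

\newcommand{\CSP}{\ensuremath{\mathrm{CSP}}}
\newcommand{\T}{\ensuremath{\mathsf{T}}}
\newcommand{\reduces}{\ensuremath{\leq^{\mathrm{CV}}}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\textbf{#1}}}

\begin{document}
\title{The Easiest NP-Complete CSP via a Single Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case running time of the \emph{constraint satisfaction problem} $\CSP(\Gamma)$, measured in the number of variables, depends on the constraint language $\Gamma$. Jonsson, Lagerkvist and Roy found, for each finite domain $D$, a relation $S_D$ whose CSP is NP-complete and no harder than any NP-complete $\CSP(\Gamma)$ such that $\Gamma$ contains all unary relations over $D$. Their proof passes through partial polymorphisms, quantifier elimination and a chain of reductions with many cases. We replace all of this by one reduction, which introduces no variables and is verified in a few lines. As in the original proof, the conservative dichotomy theorem is used to turn NP-completeness into an algebraic hypothesis. We then show that the same reduction works for \emph{every} NP-complete $\CSP(\Gamma)$ over $D$, which answers a question of Jonsson, Lagerkvist and Roy.
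\end{abstract}

\section{Introduction}

In the \emph{constraint satisfaction problem} $\CSP(\Gamma)$ we are given constraints built from a fixed set of relations $\Gamma$, and we ask whether some assignment satisfies all of them. Over a finite domain each such problem is in P or NP-complete, and the \emph{polymorphisms} of $\Gamma$ decide which~\cite{bulatov2017,zhuk2020}. The reductions behind this classification typically create many variables, so they say little about which of two NP-complete problems has the faster algorithm. Such comparisons can be expressed with the function
\[
\T(\Gamma)=\inf\{c \mid \CSP(\Gamma)\text{ can be solved in time }2^{cn}\},
\]
where $n$ is the number of variables.

Jonsson, Lagerkvist, Nordh and Zanuttini~\cite{jlnz} showed that one NP-complete Boolean CSP minimises $\T$. Jonsson, Lagerkvist and Roy~\cite{jlr} extended this to every finite domain $D$, for languages that are \emph{ultraconservative}, that is, contain the set $2^D$ of all unary relations. Let $S_D$ be the relation with three tuples which, written as a matrix, has each element of $D^3$ as a column exactly once. Their main theorem~\cite[Theorems 23 and 24]{jlr} is that
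\[
\T(\{S_D\}\cup 2^D)=\T(\{S_D\})\leq \T(\Gamma)
\]
for every ultraconservative $\Gamma$ over $D$ with an NP-complete CSP. To prove it they extract a relation with three tuples from a primitive positive interpretation and eliminate the quantifiers in its definition. They then saturate this relation using partial polymorphisms, and connect it to $S_D$ by four reductions that add or remove columns. The journal version~\cite{jlrjournal}, going by its abstract, keeps the assumption on unary relations and adds stronger results for $|D|=3$. Our references to individual statements are to~\cite{jlr}.

In this paper we give a direct proof. Section~\ref{sec:prelim} fixes notation, and in Section~\ref{sec:ultra} we prove the theorem above by a single reduction from $\CSP(S_D)$ to $\CSP(\Gamma)$. In Section~\ref{sec:general} we show that this reduction, unchanged, is correct without any assumption on unary relations. That extension was posed as a problem in~\cite[Section 5]{jlr}, and we know of no earlier solution. The separate results of~\cite{jlr} on subexponential time and on the limit of $\T(\{S_D\})$ are not treated here.

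We state our results as reductions, and not only as inequalities for $\T$. Two preprints from October 2026 announce $2^{o(n)}$-time algorithms for $k$-SAT (see~\cite{mit} for an account). Granting these, $\T$ vanishes on all finite languages over finite domains. We make no use of this. The reductions keep their content, since they transfer any running time bound, exponential or not.

The idea of the proof is as follows. The three tuples of $S_D$ are the value tables of the three ternary projections on $D$. An $S_D$-constraint thus says that its variables spell out a projection. Using $\Gamma$ we can say, on the very same variables, that they spell out a polymorphism. The hardness of $\Gamma$ lets us round each polymorphism to a projection, and the only obstacle is that two constraints may be rounded inconsistently on a shared variable. We prevent this by adding equalities which all solutions of the original instance satisfy anyway.

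Several ingredients are known. Expressing ``is a polymorphism'' by constraints is the \emph{indicator problem} of Jeavons, Cohen and Gyssens~\cite{jcg}. It also underlies the weak bases of Schnoor and Schnoor~\cite{schnoor}, which were used in~\cite{jlnz}. Linking polymorphisms by equalities and rounding them to projections is the long code reduction from Label Cover, in the algebraic form given by Barto, Bul\'in, Krokhin and Opr\v{s}al~\cite[Section 3]{bbko}. Identifications of variables also occur, case by case, in the reductions of~\cite{jlr}. Our contribution is the observation that an instance of $\CSP(S_D)$ already contains every variable that the long code reduction needs.

\section{Preliminaries}
\label{sec:prelim}

\heading{Tuples and constraint languages.}
Let $[n]=\{0,\dots,n-1\}$. Throughout, $D=[k]$ with $k\geq 2$. (For $|D|=1$ every instance of $\CSP(S_D)$ is satisfiable and the statements about $\T$ are trivial.) We regard a tuple $p\in D^n$ as a map $p\colon[n]\to D$. For $g\colon D\to D$, the tuple $g\circ p$ is then obtained by applying $g$ to each entry of $p$. A \emph{constraint language} $\Gamma$ is a finite set of relations over $D$. An instance of $\CSP(\Gamma)$ is a pair $(V,C)$, where $V$ is a set of variables and $C$ is a set of constraints $R(x_0,\dots,x_{m-1})$ with $R\in\Gamma$ and $x_j\in V$. A \emph{solution} is a map $s\colon V\to D$ with $(s(x_0),\dots,s(x_{m-1}))\in R$ for each constraint. We abbreviate $\CSP(\{R\})$ to $\CSP(R)$.

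\heading{Polymorphisms.}
An operation $f\colon D^n\to D$ is a \emph{polymorphism} of $\Gamma$ if, for all $R\in\Gamma$ and $t_0,\dots,t_{n-1}\in R$, applying $f$ coordinatewise to $t_0,\dots,t_{n-1}$ yields a tuple of $R$. The \emph{projections} $p\mapsto p(i)$ are polymorphisms of every language, and polymorphisms are closed under composition.

\heading{Reductions.}
We write $\CSP(\Delta)\reduces\CSP(\Gamma)$ if there is a polynomial-time many-one reduction which maps instances with $n$ variables to instances with at most $n+O(1)$ variables. These \emph{CV-reductions}~\cite{jlnz,jlr} compose. They give $\T(\Delta)\leq\T(\Gamma)$, since polynomial factors do not affect $\T$. A reduction may freely output equality constraints $x=y$: identifying the variables that they link removes them, preserves satisfiability, and does not increase the number of variables.

\heading{Complexity of conservative CSPs.}
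We use the tractability half of Bulatov's conservative dichotomy theorem, on which~\cite{jlr} also relies.

\begin{theorem}[\cite{bulatov2011}; see {\cite[Theorem 1.1]{bulatov2016}}]
\label{thm:bulatov}
Let $\Gamma$ be ultraconservative. Suppose that for every two-element set $B\subseteq D$, some polymorphism of $\Gamma$ restricts on $B$ to a semilattice operation ($\wedge$ or $\vee$), the majority operation, or the affine operation $x+y+z \bmod 2$. Then $\CSP(\Gamma)$ is in {\rm P}.
\end{theorem}

The next lemma puts this in the form that we need. It is a standard consequence of Post's classification~\cite{post}, and we include the short direct argument.

\begin{lemma}
\label{lem:pair}
If $\Gamma$ is ultraconservative and $\CSP(\Gamma)$ is not in {\rm P}, then there is a two-element set $B\subseteq D$ such that every ternary polymorphism of $\Gamma$ agrees with a projection on $B^3$.
\end{lemma}

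\begin{proof}
Take a set $B$ for which the hypothesis of Theorem~\ref{thm:bulatov} fails, and let $f$ be the restriction to $B$ of a ternary polymorphism. Since $2^D\subseteq\Gamma$, it is an operation on $B$ with $f(x,x,x)=x$. None of the binary operations $f(y,x,x)$, $f(x,y,x)$, $f(x,x,y)$ is $\wedge$ or $\vee$, so each is identically $x$ or identically $y$. Together they determine $f$. If none of them is $y$, then $f$ is the majority operation, and if all three are, then $f$ is affine. If exactly two are $y$, say the first and the third, then $f(x,f(x,y,z),z)$ is the majority operation. The choice of $B$ excludes these cases. Hence exactly one of them is $y$, and $f$ is a projection.
\end{proof}

\section{The Easiest Ultraconservative CSP}
\label{sec:ultra}

We first describe $S_D$ in terms of projections. We then give the reduction and prove that it is correct.

\subsection{$S_D$-Constraints and Projections}

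\begin{definition}[\cite{jlr}]
The relation $S_D$ has one coordinate for each $p\in D^3$, and it consists of the three tuples $(p(i))_{p\in D^3}$ for $i\in[3]$.
\end{definition}

We identify an $S_D$-constraint with the map $c\colon D^3\to V$ that lists its variables. An assignment $s\colon V\to D$ satisfies $c$ exactly when the ternary operation $s\circ c$ is a projection. If it is the projection on coordinate $i$, then for all $p\in D^3$ and $g\colon D\to D$ we have
\begin{equation}
\label{eq:commute}
s(c(g\circ p))=g(p(i))=g(s(c(p))).
\end{equation}

Note that $\CSP(S_D)$ is NP-complete, by a reduction from monotone 1-in-3-SAT. Replace each clause on $x,y,z$ by a constraint $c$ with $c(1,0,0)=x$, $c(0,1,0)=y$, $c(0,0,1)=z$, and distinct fresh variables in all other positions. The three projections give $(x,y,z)$ exactly the three values that satisfy the clause.

\subsection{The Reduction}

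\begin{definition}
\label{def:reduction}
Let $\Gamma$ be a constraint language over $D$ and let $I=(V,C)$ be an instance of $\CSP(S_D)$. The instance $I_\Gamma$ has the same variables $V$ and the following constraints.
\begin{itemize}
\item[\rm(P)] For all $c\in C$, all $R\in\Gamma$, say of arity $m$, and all $t_0,t_1,t_2\in R$, the constraint
\[
R(c(p_0),\dots,c(p_{m-1})),\qquad\text{where } p_j=(t_0(j),t_1(j),t_2(j)).
\]
\item[\rm(E)] For all $c,c'\in C$ (possibly equal), all $p,p'\in D^3$ such that $c(p)$ and $c'(p')$ are the same variable, and all $g\colon D\to D$, the equality
\[
c(g\circ p)=c'(g\circ p').
\]
\end{itemize}
\end{definition}

The constraints (P) say precisely that $s\circ c$ is a polymorphism of $\Gamma$ for each $c\in C$. Since $D$ and $\Gamma$ are fixed, $I_\Gamma$ has $O(|C|^2)$ constraints and can be computed in polynomial time. Thus $I\mapsto I_\Gamma$ is a CV-reduction whenever it preserves satisfiability in both directions. One direction holds for every $\Gamma$.

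\begin{lemma}
\label{lem:complete}
Every solution of $I$ is a solution of $I_\Gamma$.
\end{lemma}

\begin{proof}
Projections are polymorphisms, so a solution $s$ of $I$ satisfies (P). If $c(p)$ and $c'(p')$ are the same variable $x$, then by~\eqref{eq:commute} both sides of the equality in (E) take the value $g(s(x))$.
\end{proof}

\begin{lemma}
\label{lem:sound}
Suppose that $B\subseteq D$ has two elements and that every ternary polymorphism of $\Gamma$ agrees with a projection on $B^3$. If $I_\Gamma$ has a solution, then so does $I$.
\end{lemma}

\begin{proof}
Let $s$ be a solution of $I_\Gamma$. For each $c\in C$ the operation $s\circ c$ is a polymorphism by (P), so there is $i_c\in[3]$ with $s(c(q))=q(i_c)$ for all $q\in B^3$. We define $s'\colon V\to D$ by
\begin{equation}
\label{eq:round}
s'(c(p))=p(i_c)\qquad(c\in C,\ p\in D^3),
\end{equation}
giving arbitrary values to variables that occur in no constraint. Each $s'\circ c$ is then a projection, so $s'$ solves $I$, provided that it is well defined. To check this, let $c(p)$ and $c'(p')$ be the same variable. For every $g\colon D\to B$ the tuples $g\circ p$ and $g\circ p'$ lie in $B^3$, so (E) gives
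\[
g(p(i_c))=s(c(g\circ p))=s(c'(g\circ p'))=g(p'(i_{c'})).
\]
Any two distinct elements of $D$ are separated by some $g\colon D\to B$. Hence $p(i_c)=p'(i_{c'})$.
\end{proof}

The main theorem follows at once.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be an ultraconservative constraint language over $D$ such that $\CSP(\Gamma)$ is NP-complete. Then $\CSP(S_D)\reduces\CSP(\Gamma)$, and in particular $\T(\{S_D\})\leq\T(\Gamma)$.
\end{theorem}

\begin{proof}
If $\mathrm{P}=\mathrm{NP}$, solve the given instance in polynomial time and output a fixed satisfiable or unsatisfiable instance of $\CSP(\Gamma)$. Otherwise $\CSP(\Gamma)$ is not in P, and Lemma~\ref{lem:pair} provides a set $B$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the map $I\mapsto I_\Gamma$ is a CV-reduction.
\end{proof}

\begin{example}
The equalities {\rm(E)} cannot be omitted. Let $D=\{0,1,2\}$ and $\Gamma=\{R\}\cup 2^D$, where $R=\{(1,0,0),(0,1,0),(0,0,1)\}$. Let $I$ consist of one constraint $c$ whose only repeated variable is $c(0,1,2)=c(1,2,0)$. No projection agrees on these two triples, so $I$ has no solution. Yet {\rm(P)} is satisfied by the polymorphism which sends $(1,2,0)$ to $0$ and every other triple to its first entry. Taking $g$ in {\rm(E)} to be the indicator functions of $0$ and of $1$ makes $c(1,0,0)$, $c(0,1,0)$ and $c(0,0,1)$ equal, which contradicts the $R$-constraint that {\rm(P)} places on them.
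\end{example}

It remains to add unary relations to $S_D$. As in~\cite{jlr}, we trade them for identifications of variables, and~\eqref{eq:commute} lets us do so uniformly.

\begin{theorem}
\label{thm:unary}
$\CSP(\{S_D\}\cup 2^D)\reduces\CSP(S_D)$. Hence $\T(\{S_D\}\cup 2^D)=\T(\{S_D\})$.
\end{theorem}

\begin{proof}
If the unary constraints on some variable $x$ have empty intersection, output the unsatisfiable instance $S_D(x,\dots,x)$. Otherwise delete the unary constraints on variables that occur in no $S_D$-constraint. For each remaining unary constraint $U(x)$, write $x=c(p)$ for an $S_D$-constraint $c$, and choose a map $g\colon D\to U$ that fixes $U$ pointwise. Then $g(d)=d$ if and only if $d\in U$. By~\eqref{eq:commute}, an assignment satisfying $c$ therefore satisfies $U(x)$ if and only if it satisfies $x=c(g\circ p)$. Replace $U(x)$ by this equality. This gives the reduction, and the inequality $\T(\{S_D\})\leq\T(\{S_D\}\cup 2^D)$ is trivial.
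\end{proof}

\section{Arbitrary Constraint Languages}
\label{sec:general}

Unary relations were used only to find the set $B$, and $B$ was used only to choose the coordinates $i_c$. For general languages the dichotomy theorem supplies such a choice directly.

For $f\colon D^n\to D$ and $\sigma\colon[n]\to[m]$, the \emph{minor} $f^\sigma\colon D^m\to D$ is given by $f^\sigma(q)=f(q\circ\sigma)$. Minors of polymorphisms are polymorphisms. A \emph{minion homomorphism to the projections} is a map $\xi$ which assigns to each $n$-ary polymorphism $f$ of $\Gamma$, for every $n\geq1$, a coordinate $\xi(f)\in[n]$ such that
\[
\xi(f^\sigma)=\sigma(\xi(f))\qquad\text{for all } \sigma\colon[n]\to[m].
\]
We use the theorem of Bulatov and Zhuk in the formulation of Barto, Opr\v{s}al and Pinsker~\cite[Theorem 1.4 and Conjecture 1.5]{bop}, where such maps are called h1 clone homomorphisms.

\begin{theorem}[\cite{bop,bulatov2017,zhuk2020}]
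\label{thm:dichotomy}
Let $\Gamma$ be a constraint language over a finite domain. If the polymorphisms of $\Gamma$ admit no minion homomorphism to the projections, then $\CSP(\Gamma)$ is in {\rm P}.
\end{theorem}

\begin{lemma}
\label{lem:sound2}
Suppose that the polymorphisms of $\Gamma$ admit a minion homomorphism $\xi$ to the projections. If $I_\Gamma$ has a solution, then so does $I$.
\end{lemma}

\begin{proof}
Let $s$ be a solution of $I_\Gamma$. By (P) each $s\circ c$ is a polymorphism, and we put $i_c=\xi(s\circ c)$. As in Lemma~\ref{lem:sound}, it suffices to show that~\eqref{eq:round} is well defined. Let $c(p)$ and $c'(p')$ be the same variable. Since $D=[k]$, the triple $p$ is a map $[3]\to[k]$, and the elements of $D^k$ are the maps $g\colon D\to D$. So $(s\circ c)^p$ is the $k$-ary operation $g\mapsto s(c(g\circ p))$, and (E) says exactly that $(s\circ c)^p=(s\circ c')^{p'}$. Applying $\xi$ to both sides gives $p(i_c)=p'(i_{c'})$.
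\end{proof}

\begin{theorem}
\label{thm:general}
Let $\Gamma$ be any constraint language over a domain with at most $|D|$ elements such that $\CSP(\Gamma)$ is NP-complete. Then $\CSP(\{S_D\}\cup 2^D)\reduces\CSP(\Gamma)$, and in particular $\T(\{S_D\})\leq\T(\Gamma)$.
\end{theorem}

\begin{proof}
Adding unused elements to the domain does not change $\CSP(\Gamma)$, so we may assume that $\Gamma$ is a language over $D$. By Theorem~\ref{thm:unary} it suffices to reduce from $\CSP(S_D)$. The case $\mathrm{P}=\mathrm{NP}$ is handled as in Theorem~\ref{thm:main}. Otherwise Theorem~\ref{thm:dichotomy} provides $\xi$, and $I\mapsto I_\Gamma$ is a CV-reduction by Lemmas~\ref{lem:complete} and~\ref{lem:sound2}.
\end{proof}

\section{Concluding Remarks and Future Research}

We have shown that one reduction, with no fresh variables, makes $\CSP(S_D)$ the easiest NP-complete CSP over $D$, whether or not unary relations are available. The dichotomy theorems serve only to translate the hypothesis of NP-completeness: Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:sound2} do not depend on them. We close with two questions.

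\smallskip
\noindent
\textbf{Other easiest problems.} By Theorem~\ref{thm:general}, the NP-complete CSPs over $D$ have a least element under CV-reductions. Which languages $\Gamma$ also satisfy $\CSP(\Gamma)\reduces\CSP(S_D)$, and can they be recognised from their partial polymorphisms?

\smallskip
\noindent
\textbf{Infinite domains.} Our reduction needs $S_D$ to have finite arity, and so it needs $D$ to be finite. Are there natural classes of infinite-domain CSPs in which a finite relation of a similar kind gives an easiest NP-complete problem?

\end{document}
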